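\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Optimal polarization entanglement purification based on parametric down-conversion sources of any brightness with cross-Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an entanglement purification protocol for parametric down-conversion (PDC) sources that removes polarization noise of any strength from emissions of any number of pairs. It consists of two processes, both built from linear optics and cross-Kerr quantum nondemolition (QND) photon counting. The first measures the total polarization spin of $n$ photons exactly, with at most $(n+2)^2$ counts on average. The second delivers a standard polarization-entangled state. Without loss the fidelity is one and no communication is needed. With or without loss, the first process keeps all the entanglement that any protocol can guarantee against this noise. For the usual source with two spatial modes, the lossless yield grows without bound with the pump power, whereas protocols that use at most two pairs per pulse cannot guarantee more than $0.61$ ebit. When one arm has a small transmittance $\eta$, we determine the optimal yield exactly to first order in $\eta$. It reaches $0.84\eta$ ebit per pulse, compared with $0.33\eta$ for single-pair purification.
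\end{abstract}
\maketitle

\section{Introduction}

Entangled photons shared by distant parties are the resource for quantum teleportation \cite{tele} and for entanglement-based cryptography \cite{ekert}. An optical fiber disturbs their polarization, so the parties must purify the received states before using them. In 1996, Bennett \emph{et al.} \cite{bennett} and Deutsch \emph{et al.} \cite{deutsch} showed how to do this with controlled-not gates. In 2001, Pan \emph{et al.} \cite{pan} replaced the gates by polarizing beam splitters (PBSs). In 2002, Simon and Pan \cite{simon} observed that a PDC source can also entangle the spatial modes of the photons, and they used this more robust entanglement to purify the polarization.

In 2008, Sheng, Deng and Zhou \cite{sdz} improved this scheme with QND detectors. Their protocol corrects every bit flip in a single-pair emission. For a channel of fidelity $F_0$, it keeps a two-pair emission with probability $\frac12[F_0^2+(1-F_0)^2]$ and misses a double flip. Phase flips need a further stage, and larger emissions are not treated. In 2010, Sheng and Deng \cite{sd} and Li \cite{li} obtained deterministic protocols that remove all polarization errors from a single pair. Such protocols and related single-copy schemes have since been demonstrated \cite{exp} and applied to repeater chains \cite{kumar}; see Ref.~\cite{review} for a review. Multi-pair emission remains a source of error in this approach. For two pairs, Li's protocol rejects single flips and has fidelity $[(1-e)^2+e^2/4]/[(1-e)^2+e^2]$ at flip rate $e$. The pump is therefore kept weak, and most pulses are empty.

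Our approach draws on other lines of work. Duan \emph{et al.} \cite{duan} and Winnel \emph{et al.} \cite{winnel} used QND photon counting to purify bright squeezed light against loss. Ball and Banaszek \cite{ball} identified the multiphoton subsystems that survive collective depolarization. Hayashi and Matsumoto \cite{hayashi} obtained exact maximally entangled states by measuring representation labels locally. Bartlett and Wiseman \cite{bw} and Jones \emph{et al.} \cite{jones} studied the entanglement left after a group average. The difficulty in using these ideas optically is that the relevant label is a total spin, which is not the photon number of any set of modes. It can be measured on a universal quantum computer \cite{schur}. Repeated collective-spin measurements with feedback have also been used to converge toward a singlet \cite{ilo}.

The only nonlinear element we need is that of Refs.~\cite{nemoto,sdz}. A cross-Kerr medium with Hamiltonian $\hbar\chi\hat n\hat n_c$ couples a signal to a coherent probe and gives
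\begin{equation}
|n\rangle|\alpha\rangle\rightarrow|n\rangle|\alpha e^{in\theta}\rangle .
\end{equation}
If one probe passes several such media, its phase reveals the total photon number of the coupled modes and nothing else. We call this measurement a \emph{count}. As in Ref.~\cite{sdz}, we treat different probe phases as perfectly distinguishable.

In this paper, we show that counts and polarization rotations measure the total spin exactly, by rotating through angles at which unwanted spins interfere destructively. This gives a purification protocol with fidelity one for every number of pairs. We prove that it is optimal against unknown polarization noise and give its yield, Eq.~(\ref{Y}). We then find the optimal yield of a channel with high loss, Eq.~(\ref{R}). Logarithms are to base two.

\section{Entanglement purification based on PDC sources of any brightness}

\subsection{The source and the polarization noise}

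Let Alice and Bob each receive $d\ge2$ spatial modes or time bins. Their mode operators are $a_{s\nu}$ and $b_{s\nu}$, with $s=1,\dots,d$ and $\nu=H,V$. To all orders in the pump, the source emits
\begin{equation}
|\Psi\rangle=(1-x)^d e^{\sqrt{x}K_0}|0\rangle,\quad
K_0=\sum_{s,\nu}a^\dagger_{s\nu}b^\dagger_{s\nu},
\end{equation}
where $0<x<1$. Each mode holds $\bar n=x/(1-x)$ photons on average. The source of Refs.~\cite{simon,sdz} is the case $d=2$.

Two groups act on one party's Fock space $\mathcal F$. A spatial transformation $u\in U(d)$ acts on the index $s$, and a polarization transformation in $U(2)$ acts on the index $\nu$. Howe duality \cite{gw} states that
\begin{equation}
\mathcal F=\bigoplus_{\lambda}\mathcal S_\lambda\otimes\mathcal P_\lambda .
\label{howe}
\end{equation}
Here $\lambda=(k,\ell)$ runs over pairs of nonnegative integers, and $\mathcal S_\lambda$ and $\mathcal P_\lambda$ are the irreducible representations of $U(d)$ and $U(2)$ whose Young diagram has rows $k+\ell$ and $\ell$. The sector $\lambda$, with projector $\Pi_\lambda$, contains $n=k+2\ell$ photons. One may picture $\ell$ polarization singlets and $k$ unpaired photons.

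The factor $\mathcal P_\lambda$ is a spin $k/2$. On it, the total number $\hat n_V$ of vertically polarized photons takes each of the values $\ell,\dots,\ell+k$ exactly once. We write $|t_\lambda\rangle$ for the vector with $n_V=\ell$. By Weyl's formula, $\mathcal S_\lambda$ has dimension
\begin{equation}
D_\lambda=\frac{k+1}{d-1}\binom{k+\ell+d-1}{d-2}\binom{\ell+d-2}{d-2},
\end{equation}
which equals $k+1$ for $d=2$.

The $n$-pair term of $|\Psi\rangle$ is proportional to $\sum_e|e\rangle|e\rangle$, summed over the $n$-photon Fock basis. This sum is the same in every orthonormal basis with real coefficients. Equation (\ref{howe}) has such a basis, because the highest-weight vectors and the lowering operators are real. Hence
\begin{eqnarray}
|\Psi\rangle&=&\bigoplus_\lambda\sqrt{p_\lambda}\,|\Phi_\lambda\rangle\otimes|\Xi_\lambda\rangle,\label{dec}\\
p_\lambda&=&(1-x)^{2d}x^{k+2\ell}(k+1)D_\lambda .
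\end{eqnarray}
The states $|\Phi_\lambda\rangle$ and $|\Xi_\lambda\rangle$ are maximally entangled on the two parties' spatial and polarization factors, respectively. The state $|\Phi_\lambda\rangle$ is invariant when Alice applies $u$ and Bob applies its complex conjugate $\bar u$.

We call a channel a \emph{polarization noise} if its Kraus operators commute with the spatial transformations of each party. This extends the assumption of Refs.~\cite{sdz,sd,li} that the error is the same in all spatial modes. It covers bit flips, phase flips, unknown rotations, and any coupling of the total Stokes operators to an environment. The noise may have any strength, and it may be correlated between the arms and between pulses.

A \emph{link} is a finite sequence of polarization noises and known channels. The known channels act on each pulse separately and commute with the polarization transformations of each party. Examples are polarization-independent loss, and phase noise or crosstalk between spatial modes.

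For a received state $\rho$, define the \emph{spatial state}
\begin{equation}
\omega=\bigoplus_{\lambda,\mu}{\rm Tr}_{\mathcal P_\lambda\mathcal P_\mu}
\big[(\Pi_\lambda\otimes\Pi_\mu)\rho(\Pi_\lambda\otimes\Pi_\mu)\big].
\end{equation}
It is the restriction of $\rho$ to the algebra $\mathcal A$ of operators that commute with both parties' polarization transformations. By Eq.~(\ref{howe}), $\mathcal A$ is also the algebra generated by their spatial transformations. In the Heisenberg picture, a polarization noise therefore fixes every element of $\mathcal A$, and each known channel maps $\mathcal A$ into itself. Thus \emph{$\omega$ is the same as if all polarization noises were absent}. The same argument gives $\omega^{\otimes M}$ for $M$ pulses.

\subsection{The principle of primary entanglement purification with QND counts}
\label{primary}

Each party uses two operations. One rotates the linear polarization by the same angle $\beta$ in all spatial modes. The other counts $\hat n_V$ or $\hat n_H$, with PBSs that send the chosen component of every spatial mode through Kerr media sharing one probe. Both act only on the factors $\mathcal P_\lambda$. We need two facts about them.

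First, suppose that $n_V$ has just been counted, and choose $\cos^2\beta$ uniformly from $[0,1]$. We call this a \emph{random rotation}. In the sector $\lambda$, the next count gives each allowed value with probability
\begin{equation}
\frac12\int_0^\pi\big|d^{\,k/2}_{m'm}(\gamma)\big|^2\sin\gamma\,d\gamma=\frac1{k+1}.
\label{uniform}
\end{equation}
Here $\gamma=2\beta$, the indices $m,m'$ are the values of $n/2-n_V$ before and after, and we used the orthogonality of the Wigner functions \cite{edmonds}. This probability does not depend on earlier results.

Second, suppose that the last count gave $c\le n/2$. In the $n$-photon sector with $\ell=i\le c$, the amplitude to find $c$ again after a rotation by $\beta$ is \cite{edmonds}
\begin{equation}
A_{i,c}(\beta)=\cos^{n-2c}\!\beta\;P^{(0,n-2c)}_{c-i}(\cos2\beta),
\end{equation}
where $P^{(0,n-2c)}_{c-i}$ is a Jacobi polynomial. For $i<c$, let $\beta_{i,c}$ be the smallest positive zero of this polynomial as a function of $\beta$. A rotation by $\beta_{i,c}$ that is followed by the result $c$ then rules out $\ell=i$ with certainty.

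The zeros of orthogonal polynomials lie inside the interval of orthogonality and interlace for consecutive degrees \cite{szego}. So $\beta_{i,c}$ is at most the zero for degree one, where the polynomial is $1-(n-2c+2)\sin^2\beta$. If in fact $\ell=c$, then $k=n-2c$, and the result $c$ has probability
\begin{equation}
|A_{c,c}(\beta_{i,c})|^2\ge\Big(1-\frac1{k+2}\Big)^{k}>\frac1e .
\label{test}
\end{equation}

Alice and Bob each run the following \emph{primary process}. It keeps an upper bound $c$ on $\ell$ and a set $X$ of excluded values.
\begin{enumerate}
\item Count $\hat n_H$ and $\hat n_V$, which gives $n$. Set $c=\lfloor n/2\rfloor$ and $X=\emptyset$.
\item Apply a random rotation and count $\hat n_V$. Repeat until the result is at most $c$, and replace $c$ by that result.
\item If $X$ contains $0,\dots,c-1$, stop and report $\ell=c$, $k=n-2c$. Otherwise take the smallest $i$ not in $X$, rotate by $\beta_{i,c}$ and count $\hat n_V$. If the result is $c$, add $i$ to $X$. Return to step 2.
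\end{enumerate}

Consider a record $r$ of angles and results that stops with the value $c$. Its Kraus operator annihilates every sector with $\ell>c$, since the last count gave $n_V=c$. It also annihilates every sector with $\ell=i<c$, since the record contains a test whose amplitude vanishes in that sector. Only $\lambda=(n-2c,c)$ remains, and in it the last count leaves the vector $|t_\lambda\rangle$. The Kraus operator is therefore
\begin{equation}
\big(\openone_{\mathcal S_\lambda}\otimes|t_\lambda\rangle\langle f_r|\big)\Pi_\lambda
\label{kraus}
\end{equation}
for some vector $|f_r\rangle\in\mathcal P_\lambda$.

It remains to show that the process stops. All operations commute with the projectors $\Pi_\lambda$, so we can treat each sector separately. By Eq.~(\ref{uniform}), step 2 first returns the value $\ell$ after $k+1$ random rotations on average. Fewer tests than random rotations have been made by then. From that point on $c=\ell$, and at most $\ell$ successful tests are needed. By Eq.~(\ref{test}), this takes at most $e\ell$ tests on average. Each is followed by $k+1$ counts in step 2 on average. The mean total number of counts is thus at most
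\begin{equation}
2+2(k+1)+e\ell(k+2)\le(n+2)^2 .
\label{cost}
\end{equation}
In particular the process stops with probability one, so the operators $|f_r\rangle\langle f_r|$, summed over records and averaged over the random angles, give the identity on $\mathcal P_\lambda$.

We conclude that \emph{for every input, the primary process measures $\lambda$ exactly, leaves $\mathcal S_\lambda$ untouched, and resets $\mathcal P_\lambda$ to $|t_\lambda\rangle$}. When both parties run it, they hold the spatial state $\omega$. They need no knowledge of the noise or of the pump power.

For two photons there is a shortcut. If $n_V$ is $0$ or $2$, then $k=2$. If $n_V=1$, rotate by $\beta_{0,1}=45^\circ$ and count again. The result $1$ means $k=0$, and any other result means $k=2$. A final result $2$ is corrected by a bit flip.

\subsection{The second process for polarization output}

For $d=2$, the parties can remove the singlets and move the remaining photons into one beam. This also takes only linear optics and counts.

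A party who has found $\lambda=(k,\ell)$ adds an empty mode $a_{s0}$ to each spatial mode. She applies the same Haar-random three-port interferometer to $(a_{sH},a_{sV},a_{s0})$ for $s=1,2$, and runs the primary process on the $H$ and $V$ modes. She repeats these two steps until the process reports $(0,\ell)$. She then discards the $H$ and $V$ modes, and combines $a_{10}$ and $a_{20}$ on a PBS as the two polarizations of one beam. If $\ell=0$, all photons are already horizontal, and she simply combines $a_{1H}$ and $a_{2H}$ in this way.

With the added modes, Eq.~(\ref{howe}) holds with $\mathcal P_\lambda$ replaced by the representation of $U(3)$ with the same Young diagram. Its dimension is
\begin{equation}
\Delta_\lambda=\tfrac12(k+1)(\ell+1)(k+\ell+2).
\end{equation}
All the operations act on this factor alone, and on average the random interferometer makes it maximally mixed. By the branching rule from $U(3)$ to $U(2)$ \cite{gw}, the one-dimensional representation $\mathcal P_{(0,\ell)}$ occurs in it exactly once. Each attempt therefore succeeds with probability $1/\Delta_\lambda$, and the mean number of counts is at most $\Delta_\lambda(n+2)^2$.

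On success, the $H$ and $V$ modes are in the sector $(0,\ell)$. For $d=2$ this sector is one-dimensional, so these modes are uncorrelated with everything else. The other $k$ photons are in the modes $a_{10}$ and $a_{20}$. The whole operation commutes with spatial transformations. By Schur's lemma, it maps $\mathcal S_\lambda$ onto the $k$-photon space by a fixed unitary. Thus $|\Phi_\lambda\rangle$ becomes the unique state of $k+k$ photons that is invariant under $u\otimes\bar u$,
\begin{equation}
|\phi_k\rangle=\frac{(a_H^\dagger b_H^\dagger+a_V^\dagger b_V^\dagger)^k}{k!\sqrt{k+1}}|0\rangle .
\end{equation}
This is the ideal polarization-entangled state of $k$ pairs, and it carries $\log(k+1)$ ebits.

\subsection{The fidelity and the yield}
\label{yield}

Suppose first that the link contains only polarization noise. Then Eq.~(\ref{dec}) gives $\omega=\bigoplus_\lambda p_\lambda|\Phi_\lambda\rangle\langle\Phi_\lambda|$. \emph{Alice and Bob always find the same $\lambda$ and share $|\Phi_\lambda\rangle$ with fidelity one}, without exchanging any message.

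The error model of Ref.~\cite{sdz} is corrected as well. There, $n$ pairs with $f$ flips are described by $K_0^{n-f}K_1^f|0\rangle$, where $K_1$ is $K_0$ with Bob's polarization flipped. This state is proportional to the coefficient of $y^f$ in $(K_0+yK_1)^n|0\rangle$. The latter results from applying $\openone+y\sigma_x$ to the polarization of each of Bob's photons in $K_0^n|0\rangle$. That map acts only on $\mathcal P_\lambda$, so the output is again exactly $|\Phi_\lambda\rangle$.

For $d=n=2$, the output is the qutrit state $|\phi_2\rangle$ with probability $9/10$ when $f=0$ or $2$. When $f=1$ the probability is one, because the sector $k=0$ is multiplied by $\det(\openone+y\sigma_x)=1-y^2$, which has no linear term. A two-pair emission thus gives at least $0.9\log3\approx1.43$ perfect ebits on average, for every $F_0$. The protocol of Ref.~\cite{sdz} gives at most one.

We now show that nothing better is possible, for any link. Define the \emph{guaranteed yield} $Y$ as the supremum of the rates, in ebits per pulse, at which local operations and classical communication (LOCC) on many pulses produce Bell pairs with total fidelity tending to one for all polarization noises.

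One allowed noise applies independent Haar-random polarization transformations just before the two receivers, in the spirit of Ref.~\cite{bw}. By Schur's lemma, it leaves the state $\omega$ with maximally mixed factors $\mathcal P_\lambda$ and $\mathcal P_\mu$ attached. The parties can prepare this state locally from the output of the primary process. So \emph{whatever any protocol produces under this one noise, the primary process followed by LOCC produces under every polarization noise}. This holds for any number of pulses and any figure of merit. In particular,
\begin{equation}
Y=E_D(\omega),
\label{opt}
\end{equation}
where $E_D$ is the two-way distillable entanglement.

Write $\omega=\bigoplus_j q_j\omega_j$, where $j=(\lambda,\mu)$ and each block $\omega_j$ is normalized. The hashing inequality \cite{dw} and the relative entropy bound \cite{rains} give
\begin{equation}
\sum_jq_j\max\{0,I(\omega_j)\}\le Y\le\sum_jq_jS(\omega_j\|\tau_j).
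\label{bounds}
\end{equation}
Here $I(\omega_j)=S(\omega_j^A)-S(\omega_j)$, $S$ is the von Neumann entropy, $S(\cdot\|\cdot)$ is the relative entropy, and the $\tau_j$ are any separable states. The infinite number of blocks causes no difficulty. The lower bound is approached by keeping finitely many of them, and the upper bound does not depend on dimension.

For a link with only polarization noise, take $\tau_\lambda$ to be the diagonal part of $|\Phi_\lambda\rangle\langle\Phi_\lambda|$ in its Schmidt basis. The bounds coincide, and $Y=\sum_\lambda p_\lambda\log D_\lambda$. For $d=2$, summing over $\ell$ gives
\begin{equation}
Y=\frac{(1-x)^3}{1+x}\sum_{k\ge1}(k+1)^2x^k\log(k+1).
\label{Y}
\end{equation}
This is the mean entanglement that our protocol delivers from each pulse.

The yield is close to the full entanglement of the source, which is $2d\,g(\bar n)$ with $g(y)=(y+1)\log(y+1)-y\log y$. By Eq.~(\ref{dec}),
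\begin{equation}
2d\,g(\bar n)=H(\lambda)+\langle\log(k+1)\rangle+Y,
\end{equation}
where $H$ is the Shannon entropy. We have $H(\lambda)\le H(n)+\langle\log(n+1)\rangle$ and $H(n)\le g(\langle n\rangle)\le\log[e(\langle n\rangle+1)]$. With $\langle n\rangle=2d\bar n$ and the concavity of the logarithm, this gives
\begin{equation}
Y\ge2d\,g(\bar n)-3\log(2d\bar n+1)-\log e .
\end{equation}
For $d=2$ the yield thus grows at least as $\log\bar n-O(1)$. For fixed $\bar n$ and many time bins, the fraction of the source's entanglement that is recovered tends to one.

\section{Entanglement purification based on lossy channels}

Equation (\ref{opt}) remains true with loss, but the blocks of $\omega$ become mixed. Now let $d=2$, place the source in Alice's laboratory, and let Bob's arm have transmittance $\eta$. We sort the blocks by Alice's result $(k,\ell)$ and by the number $m$ of photons that reach Bob. Given $n$ emitted pairs, $m$ has the binomial distribution $B_{nm}=\binom nm\eta^m(1-\eta)^{n-m}$. Blocks with $m=0$ or $k=0$ are product states.

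The other blocks are invariant under $u\otimes\bar u$. Such symmetry was used for lossy PDC light by Durkin \emph{et al.} \cite{durkin}, and invariant spin states were analyzed by Schliemann \cite{schliemann}. We derive what we need directly.

Let us first consider $\ell=0$. The spatial and polarization wave functions of Bob's $n$ photons are then separately symmetric. The spatial one is $|\phi_n\rangle$, regarded as a state of $n$ symmetric qubits on each side, and loss traces out $n-m$ of Bob's qubits. The lost qubits are maximally mixed on their symmetric subspace. The block is therefore
\begin{equation}
\omega_{nm}=\frac{Q_{nm}}{n-m+1},
\end{equation}
where $Q_{nm}$ projects onto an irreducible subspace of spin $(n-m)/2$. Alice's state is maximally mixed, so $I(\omega_{nm})=\log[(n+1)/(n-m+1)]$. This is the reverse coherent information, which also underlies Ref.~\cite{winnel}.

For the upper bound, average over pure qubit states $|z\rangle$ to obtain the separable state
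\begin{equation}
\tau_{nm}=\int dz\,|z\rangle\langle z|^{\otimes n}\otimes|\bar z\rangle\langle\bar z|^{\otimes m}.
\end{equation}
It commutes with $u\otimes\bar u$. Each total spin occurs only once in the product of two spins, so $\tau_{nm}$ is a multiple of the identity on the range of $Q_{nm}$. Projecting Alice's half of $|\phi_n\rangle$ onto $|z\rangle^{\otimes n}$ leaves $|\bar z\rangle^{\otimes n}/\sqrt{n+1}$. Hence ${\rm Tr}(\tau_{nm}\omega_{nm})=1/(n+1)$, and this is the multiple. It follows that
\begin{equation}
S(\omega_{nm}\|\tau_{nm})=\log\frac{n+1}{n-m+1}=I(\omega_{nm}),
\label{sym}
\end{equation}
so the two bounds agree on these blocks.

Next consider $\ell\ge1$, $k\ge1$ and $m=1$. The $n$-pair term of the source is $\sum_e|e\rangle|e\rangle$, so an operator on Bob's side acts on it as its transpose on Alice's side. The joint state of Alice's $n$ photons and Bob's one surviving photon is therefore proportional to
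\begin{equation}
\sum_{s,\nu,s',\nu'}a^\dagger_{s\nu}a_{s'\nu'}\otimes|s\nu\rangle\langle s'\nu'| .
\end{equation}
Tracing out Bob's polarization leaves Alice's spatial generators $\sum_\nu a^\dagger_{s\nu}a_{s'\nu}$. The representation $\mathcal S_{(k,\ell)}$ is $\mathcal S_{(k,0)}$ multiplied by $(\det u)^\ell$. On it, these generators equal $\ell\delta_{ss'}+E_{ss'}$, where the $E_{ss'}$ are the generators on $\mathcal S_{(k,0)}$. The block is thus proportional to
\begin{equation}
\ell\openone+M_k,\qquad M_k=\sum_{s,s'}E_{ss'}\otimes|s\rangle\langle s'| .
\end{equation}

The same formula with $\ell=0$ shows that $M_k$ is proportional to $Q_{k1}$. Since ${\rm Tr}M_k=k(k+1)$, we have $M_k=(k+1)Q_{k1}$. The state $\tau_{k1}$ equals $1/(k+1)$ on the range of $Q_{k1}$, which has dimension $k$. The complement is irreducible and has dimension $k+2$, so normalization forces $\tau_{k1}$ to equal $1/[(k+1)(k+2)]$ there. Consequently,
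\begin{equation}
\ell\openone+M_k=(\ell-1)\openone+(k+1)(k+2)\,\tau_{k1}.
\label{sep}
\end{equation}
For $\ell\ge1$ this is separable. When Bob receives one photon, a single singlet on Alice's side already destroys all the guaranteed entanglement.

Finally consider $\ell\ge1$ and $m\ge2$. Bob's spatial factor has dimension at most $m+1$. Dephasing it in any basis gives a separable state $\tau_j$ with $\omega_j\le(m+1)\tau_j$, so
\begin{equation}
S(\omega_j\|\tau_j)\le\log(m+1)\le\binom m2\log3 .
\end{equation}
The number $n$ is a sum of four independent thermal variables, so $\langle n(n-1)\rangle=20\bar n^2$. The mean of $\binom m2$ is then $10\bar n^2\eta^2$, and these blocks contribute at most $16\bar n^2\eta^2$ in total.

Inserting the three cases into Eq.~(\ref{bounds}), we obtain for every $x$ and $\eta$
\begin{equation}
L\le Y\le L+16\bar n^2\eta^2,
\end{equation}
where
\begin{equation}
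L=(1-x)^4\sum_{n\ge1}(n+1)^2x^n\sum_{m=1}^nB_{nm}\log\frac{n+1}{n-m+1}.
\end{equation}
The terms of $L$ with $m\ge2$ have $\sum_{m\ge2}B_{nm}\le\binom n2\eta^2$. At fixed $x$, \emph{the optimal guaranteed yield is therefore}
\begin{eqnarray}
Y&=&\eta R(x)+O(\eta^2),\nonumber\\
R(x)&=&(1-x)^4\sum_{n\ge1}n(n+1)^2x^n\log\frac{n+1}{n}.
\label{R}
\end{eqnarray}
It is attained by running the primary process, keeping the pulses in which Alice finds $\ell=0$, and hashing. At $x=0.45$, the first twelve terms already give $R>0.84$.

\section{Discussion and summary}

The protocols of Refs.~\cite{simon,sdz,sd,li} use at most two pairs per pulse. The argument of Sec.~\ref{yield} bounds every protocol that discards larger emissions by the corresponding terms of our sums. For $d=2$ these terms are
\begin{equation}
(1-x)^4(4x+Cx^2).
\end{equation}
Here $C=0$ for one pair. For two pairs, $C=9\log3$ without loss, and $C=18\log(3/2)$ for the coefficient of $\eta$ at high loss. The maximum over $x$ is at the positive root of $4+(2C-20)x-6Cx^2=0$. The resulting guaranteed yields, in ebits per pulse, are as follows.
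\begin{center}
\begin{tabular}{lcc}
\hline\hline
Emissions used & No loss & First order in $\eta$\\
\hline
One pair & $<0.33$ & $<0.33\eta$\\
Up to two pairs & $<0.61$ & $<0.53\eta$\\
All (this work) & unbounded & $>0.84\eta$\\
\hline\hline
\end{tabular}
\end{center}
With only one photon per mode ($x=1/2$), Eq.~(\ref{Y}) already gives about $1.87$ ebits per pulse.

In practice the spatial modes are pumped unequally and acquire random phases. Without loss, this case is also solved exactly. Choose a real basis $|w\rangle$ of $\mathcal S_\lambda$ in which the photon number of each spatial mode is definite. Both imperfections only multiply the vectors $|w\rangle|w\rangle$ by numbers, so each block $\omega_\lambda$ is supported on their span. For such maximally correlated states \cite{rains}, the diagonal part $\tau_\lambda$ satisfies $S(\omega_\lambda\|\tau_\lambda)=I(\omega_\lambda)$. The primary process followed by hashing then attains the optimum $Y=\sum_\lambda q_\lambda I(\omega_\lambda)$.

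The protocol also tolerates imperfect counts. Suppose each count on $n$ photons is within diamond distance $\epsilon$ of an ideal one. Replace the real counts by ideal ones in order of time. The $j$th replacement changes the output by at most $\epsilon$ times the probability that the ideal process reaches count $j$. By Eq.~(\ref{cost}), each party's primary process then has error at most $\epsilon(n+2)^2$.

Our results have several limits. Accurate cross-Kerr counting at the single-photon level is a demanding assumption \cite{shapiro}, which we share with Ref.~\cite{sdz}. Hashing, when it is needed, requires general quantum operations. Optimality refers to the worst polarization noise, so more can be distilled when the noise is known to be weak. Noise that differs between spatial modes and polarization-dependent loss are outside the model. With loss in both arms, Eq.~(\ref{opt}) still shows that the primary process gives up nothing, but we have not evaluated $E_D(\omega)$.

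In summary, linear optics and QND photon counting suffice to remove polarization noise exactly from a PDC source of any brightness. The primary process keeps all the entanglement that can be guaranteed, and the second process delivers it as ideal polarization-entangled states when there is no loss. The optimal yield is given by Eq.~(\ref{Y}) without loss and by Eq.~(\ref{R}) at high loss in one arm. In both regimes it exceeds what any protocol limited to one or two pairs can guarantee.

\end{document}
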